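\documentclass[12pt]{article}

\usepackage{amsthm,amssymb,amsmath,amsfonts}
\usepackage[paper=a4paper, top=2.5cm, bottom=2.5cm, left=2.5cm, right=2.5cm]{geometry}

\newcommand{\RR}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\LL}{\mathcal L}
\newcommand{\FF}{\mathcal F}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title{The sharp constant in the Gaussian bound for the norm of a log-concave vector}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An isotropic log-concave vector $X$ and a standard Gaussian vector $\Gamma$ in $\RR^n$ are known to satisfy $\EE\|X\|\le C\sqrt{\log n}\,\EE\|\Gamma\|$ for every norm. We prove that
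\[
\EE\|X\|\le(1+o(1))\sqrt{\tfrac12\log n}\;\EE\|\Gamma\| ,
\]
which is asymptotically an equality for independent exponential coordinates and the $\ell_\infty$ norm. This follows from an estimate valid at all scales and in all dimensions: if $\varphi$ is convex and $1$-Lipschitz, then
\[
\EE\varphi(X)\le\EE\varphi(\sqrt s\,\Gamma)+C_\eps\sqrt n\,e^{-(1-\eps)s},\qquad s\ge0 .
\]
The rate $1$ in the exponent is optimal. We also deduce bounds with optimal leading constants in terms of the Dvoretzky dimension, and for maxima of linear functionals.
\end{abstract}

\section{Introduction}

How much larger can the expected supremum of a process $(\langle X,t\rangle)_{t\in T}$, $T\subset\RR^n$, be than that of the Gaussian process with the same covariance? For log-concave $X$ the order of magnitude of the largest possible ratio has recently been determined. In this paper we find its exact asymptotics.

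Let us fix some terminology. A random vector in $\RR^n$ is \emph{log-concave} if it has a density $e^{-V}$ with $V\colon\RR^n\to\RR\cup\{+\infty\}$ convex, and \emph{isotropic} if it is centered with identity covariance. The letter $\Gamma$ always stands for a standard Gaussian vector. A \emph{gauge} is defined like a norm, except that it need not be even.

Eldan and Lehec~\cite{EL} proved that for every isotropic log-concave $X$ and every norm
\begin{equation}\label{EL}
\EE\|X\|\le C\tau_n\sqrt{\log n}\;\EE\|\Gamma\|,
\qquad
\tau_n=\sup_{X}\sup_{|\theta|=1}\bigl\|\EE\langle X,\theta\rangle X\otimes X\bigr\|_{HS}.
\end{equation}
Letwin~\cite{Let} showed that $\tau_n^2\le8$, by a moment map argument closely related to the proof of the sharp thin-shell inequality by Chen and Klartag~\cite{CK}. As Bizeul~\cite{Biz} records, \eqref{EL} then has the optimal order $\sqrt{\log n}$. Localized comparisons appear in the work of Paouris and Pathak~\cite{PP}. The result closest to ours is due to Brazitikos~\cite[Corollary~1.3]{Bra}. Using the recent solution of the Kannan--Lov\'asz--Simonovits conjecture (see~\cite{BKL}), he proves among other things that for convex $1$-Lipschitz $\varphi$
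\begin{equation}\label{Bra}
\EE\varphi(X)\le\EE\varphi(\sqrt s\,\Gamma)+C\sqrt n\,e^{-cs},\qquad s\ge C .
\end{equation}
The universal constants in \eqref{EL} and \eqref{Bra} are unspecified. Our two theorems identify the leading constant in the first and the exponent in the second. In both cases the product of exponential laws is asymptotically extremal.

\begin{theorem}\label{thm-norm}
Let $\beta_n$ be the least number such that $\EE\|X\|\le\beta_n\,\EE\|\Gamma\|$ for every isotropic log-concave vector $X$ in $\RR^n$ and every norm. Then
\[
\beta_n=(1+o(1))\sqrt{\tfrac12\log n}\qquad\text{as }n\to\infty .
\]
The same is true with gauges in place of norms.
\end{theorem}

\begin{theorem}\label{thm-convex}
For every $\eps\in(0,1)$ there is a constant $C_\eps$, depending only on $\eps$, with the following property. If $X$ is isotropic and log-concave in $\RR^n$ and $\varphi$ is convex and $1$-Lipschitz, then
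\begin{equation}\label{main}
\EE\varphi(X)\le\EE\varphi(\sqrt s\,\Gamma)+C_\eps\sqrt n\,e^{-(1-\eps)s},\qquad\forall s\ge0 .
\end{equation}
Conversely, for every $s\ge1$ and all large $n$ there are such $X$ and $\varphi$ with $\EE\varphi(X)\ge\EE\varphi(\sqrt s\,\Gamma)+\frac12\sqrt n\,e^{-s}$.
\end{theorem}

\begin{remark}
We do not estimate $C_\eps$, so we obtain no rate for the $o(1)$ in Theorem~\ref{thm-norm}. The extremal vector is not symmetric, and we do not determine the best constant among symmetric vectors.
\end{remark}

Since \eqref{main} imposes no relation between $s$ and $n$, it also gives the right constants when $\log n$ should be replaced by a much smaller quantity.

\begin{corollary}\label{cor}
Let $X$ be isotropic and log-concave in $\RR^n$ and let $\eps>0$.
\begin{itemize}
\item[(i)] If a gauge has Dvoretzky dimension $k=\bigl(\EE\|\Gamma\|/\max_{|x|=1}\|x\|\bigr)^2$, then
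\[
\EE\|X\|\le\Bigl((1+\eps)\sqrt{\tfrac12\log(n/k)}+C_\eps\Bigr)\EE\|\Gamma\| .
\]
\item[(ii)] If $\theta_1,\dots,\theta_N$ are unit vectors and $2\le N\le e^n$, then
\[
\EE\max_{j\le N}\langle X,\theta_j\rangle\le\Bigl((1+\eps)\sqrt{\log(n/\log N)}+C_\eps\Bigr)\sqrt{\log N}.
\]
\end{itemize}
In neither statement can $1+\eps$ be replaced by a number smaller than $1$.
\end{corollary}

Here is the idea of the proof. Let $(P_u)$ be the Langevin semigroup of a log-concave vector $Y$, and let $\Phi$ be the image of the identity map under $P_u$. Time reversal, as in the decomposition of Lyons and Zheng~\cite{LZ}, shows that $Y-\Phi(Y)$ is dominated in convex order by $\sqrt{u/2}\,\Gamma$. For Theorem~\ref{thm-norm} we must therefore show that $\Phi(Y)$ is negligible as soon as $u$ exceeds $\log n$. For exponential coordinates this happens because the spectrum of the generator begins at $1/4$. For a general measure we prove a substitute: functions with spectrum below $1/4$ do not see the large values of a certain Stein kernel. The kernel is built from Eldan's stochastic localization~\cite{E}, which is also the tool of~\cite{EL}. The value $1/4$ comes from Letwin's inequality, applied to pairs of indices of an iterated gradient. The Kannan--Lov\'asz--Simonovits theorem is not used.

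Section~2 sets up the localization process, and Section~3 contains the spectral estimate. Inequality~\eqref{main} is proved in Section~4. Section~5 derives Theorem~\ref{thm-norm} and Corollary~\ref{cor} and gives the examples showing optimality.

We write $|\cdot|$ for the Euclidean norm of a vector or a tensor, and $U^*$, $\|U\|_{op}$, $\|U\|_{HS}$ for the transpose, the operator norm and the Hilbert--Schmidt norm of a matrix. In matrix inequalities a scalar stands for that multiple of $\id$. Given a matrix $B\ge0$, a measure is \emph{$B$-log-concave} if its density multiplied by $e^{\langle Bx,x\rangle/2}$ is log-concave. If $B$ is invertible, such a measure has covariance at most $B^{-1}$. If moreover $\langle B^{-1}x,x\rangle\le r|x|^2$ on a subspace $F$, then its marginal on $F$ is $r^{-1}$-log-concave. Both facts are in~\cite[Section~4]{BL}.

\section{The localization process}

We need two facts about a single log-concave vector. A \emph{Stein kernel} of a centered vector $Z$ is a matrix field $H$ such that $\EE\,Z\phi(Z)=\EE\,H(Z)\nabla\phi(Z)$ for all Lipschitz $\phi$.

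\begin{lemma}\label{third}
Let $Z$ be centered and log-concave with $\cov(Z)\le\id$, and put $S_l=\frac12\EE(Z_l\,Z\otimes Z)$ for $l\le n$. Then
\begin{equation}\label{S}
\sum_lS_l^2\le2,\qquad\Bigl\|\sum_lS_l\otimes S_l\Bigr\|_{op}\le1 .
\end{equation}
\end{lemma}

\begin{proof}
Adding an independent centered Gaussian vector does not change $S_l$, so we may take $Z$ isotropic. The first inequality is then Letwin's bound $\tau_n^2\le8$. For the second, we may assume by approximation that $Z$ lives on a smooth bounded convex domain, with a potential that is smooth and convex near its closure. The Hessian of the moment map then gives a symmetric Stein kernel $H=H(Z)$, see~\cite{F}, and \cite[Theorem~2.5]{Let} states that
\[
\EE\tr(UHUH)\le2\tr(U^2)\qquad\text{for every symmetric }U .
\]
We have $\EE H=\id$. By the Stein identity, any two of the numbers $\EE Z_lH_{ij}$, $\EE Z_jH_{il}$, $\EE Z_iH_{jl}$ add up to $\EE Z_iZ_jZ_l$. Hence $\EE Z_lH=S_l$. For $U\ge0$, Bessel's inequality for $U^{1/2}HU^{1/2}$ and the orthonormal system $1,Z_1,\dots,Z_n$ gives
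\[
\sum_l\tr(US_lUS_l)\le\tr(U^2).
\]
If $U=\sum_ir_i\,u_i\otimes v_i$ is the singular value decomposition of an arbitrary matrix, this and Cauchy--Schwarz yield
\[
\Bigl|\sum_l\tr(U^*S_lUS_l)\Bigr|=\Bigl|\sum_{l,i,j}r_ir_j\langle S_lu_i,u_j\rangle\langle S_lv_i,v_j\rangle\Bigr|\le\sum_ir_i^2 .
\]
This bounds the quadratic form of the symmetric operator $\sum_lS_l\otimes S_l$.
\end{proof}

\begin{lemma}[see Fathi~\cite{F}]\label{stein}
A centered $\id$-log-concave vector $Z$ has a Stein kernel $\Theta$ with $\|\Theta\|_{op}\le1$.
\end{lemma}

\begin{proof}
By Caffarelli's theorem~\cite{Caf} we can write $Z=\mathcal T(\Gamma)$, where the Brenier map $\mathcal T$ is $1$-Lipschitz. Let $(O_r)$ be the Ornstein--Uhlenbeck semigroup. By the Gaussian covariance identity, we may take for $\Theta(Z)$ the conditional expectation of $\int_0^\infty e^{-r}(O_r\mathcal T')(\Gamma)\,\mathcal T'(\Gamma)^*\,dr$ given $Z$.
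\end{proof}

This construction depends measurably on the law of $Z$, so it can be applied to conditional laws.

Now let $\mu$ be a centered, compactly supported log-concave measure with density $f_0$ and covariance $A_0$. Assume that either $A_0=\id$ or $\|A_0\|_{op}<1$. Given a Brownian motion $(W_t)$ with filtration $(\FF_t)$, consider the random probability measures $\mu_t$ whose densities solve
\begin{equation}\label{ft}
df_t(x)=f_t(x)\bigl\langle\hat A_t^{-1/2}(x-a_t),dW_t\bigr\rangle,\qquad\hat A_t=A_t+\id-A_0 .
\end{equation}
Here $a_t$ and $A_t$ are the mean and the covariance of $\mu_t$. Note that $\hat A_0=\id$. For $A_0=\id$ this is the process of~\cite{E,EL}. In the other case it is constructed in the same way: $\log(f_t/f_0)$ is a quadratic polynomial, whose non-constant coefficients solve a stochastic differential equation with smooth bounded coefficients.

If $\mu$ is $B_0$-log-concave, integrating \eqref{ft} shows that $\mu_t$ is $B_t$-log-concave, where
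\[
B_t=B_0+\int_0^t\hat A_r^{-1}\,dr .
\]
It\^o's formula gives
\begin{equation}\label{dA}
da_t=A_t\hat A_t^{-1/2}dW_t,\qquad
d\hat A_t=2\sum_l\hat A_t^{1/2}S_{l,t}\hat A_t^{1/2}\,dW_t^l-A_t\hat A_t^{-1}A_t\,dt ,
\end{equation}
where the $S_{l,t}$ are the matrices of Lemma~\ref{third} for the image of $\mu_t$ under $x\mapsto\hat A_t^{-1/2}(x-a_t)$. They satisfy \eqref{S}, because $A_t\le\hat A_t$.

\begin{lemma}\label{lemM}
There is an adapted matrix process with $M_0=\id$, $M_t^*M_t=\hat A_t^{-1}$ and
\[
dM_t=\Bigl(-\sum_l\tilde S_{l,t}\,dW_t^l+\tilde Q_t\,dt\Bigr)M_t ,
\]
where the $\tilde S_{l,t}$ are symmetric and satisfy \eqref{S}, and $\|\tilde Q_t\|_{op}\le4$.
\end{lemma}

\begin{proof}
We drop the index $t$. Put $Q=\frac12(\hat A^{-1/2}A\hat A^{-1/2})^2+\frac32\sum_lS_l^2$, and let $M$ solve the linear equation
\[
dM=M\hat A^{1/2}\Bigl(-\sum_lS_l\,dW^l+Q\,dt\Bigr)\hat A^{-1/2},\qquad M_0=\id .
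\]
By \eqref{dA} and It\^o's formula, $d(M\hat AM^*)=0$. So $O=M\hat A^{1/2}$ is orthogonal, and we take $\tilde S_l=OS_lO^*$ and $\tilde Q=OQO^*$.
\end{proof}

We also use the filtering description of the process; compare~\cite{EM}. Fix $T>0$ and let $X$ have conditional law $\mu_T$ given $\FF_T$. Each $f_t(x)$ is a non-negative local martingale and $\int f_t=1$, so $f_t(x)$ is a martingale for almost every $x$. Hence $X$ has law $\mu$. Girsanov's theorem, applied conditionally on $X=x$, shows that
\begin{equation}\label{girsanov}
\overline W_t=W_t-\int_0^t\hat A_r^{-1/2}(X-a_r)\,dr,\qquad t\le T,
\end{equation}
is a Brownian motion in the filtration $\FF_t\vee\sigma(X)$. Define $R_t$ by $\dot R_t=R_tA_t\hat A_t^{-1}$ and $R_0=\id$. From \eqref{dA} and \eqref{girsanov} we get
\begin{equation}\label{R}
R_t(X-a_t)=X-\int_0^tR_rA_r\hat A_r^{-1/2}\,d\overline W_r .
\end{equation}
The integrand is bounded, so in particular
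\begin{equation}\label{condX}
X=\EE\bigl(R_T(X-a_T)\mid X\bigr).
\end{equation}

\section{Functions of low energy}

Throughout this section $\alpha\in(0,1)$ and $K\ge1$ are fixed and $s$ tends to infinity. We assume that $\mu$ is centered and compactly supported, and that
\begin{equation}\label{hyp}
\cov(\mu)\le1-\alpha,\qquad\mu\text{ is }(\alpha/s)\text{-log-concave}.
\end{equation}
The symbols $O(\cdot)$ and $o(\cdot)$, and the words ``for large $s$'', may depend on the parameters declared fixed. They are always uniform in $n$, in $\mu$ and in the normalized test functions. For matrices they refer to the operator norm.

Run the process with $B_0=\alpha/s$ up to time $T=K/s$, and let $X$ be as above. With $\Gamma$ independent of everything else, set
\[
\Sigma=B_T^{-1},\qquad\sigma=s^{2/5},\qquad Y=X+\sigma\Gamma,\qquad\Psi(y)=\frac1s\,\EE(\Sigma\mid Y=y).
\]
By \eqref{hyp} we have $\hat A_t\ge\alpha$, so $A_t\hat A_t^{-1}=\id-(\id-A_0)\hat A_t^{-1}=O(1)$. Thus for $t\le T$
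\begin{equation}\label{bounds}
A_t\le\frac s\alpha,\qquad\Sigma\le\frac s\alpha,\qquad0\le\Psi\le\frac1\alpha,\qquad\|M_t\|_{op}^2\le\frac1\alpha,\qquad R_t^{\pm1}=\id+O(1/s).
\end{equation}
Let $\nu=e^{-V}dy$ be the law of $Y$, and write $\langle\cdot,\cdot\rangle_\nu$ and $\|\cdot\|_\nu$ for the scalar product and the norm of $L^2(\nu)$. For a matrix $U$, we denote by $U^{(i)}$ its action on the $i$-th factor of $(\RR^n)^{\otimes d}$. The gradient of a tensor field has one more factor, placed last.

\subsection{An inequality of Hardy type}

The point of the next proposition is the factor $2$ in front of the square root.

\begin{proposition}\label{hardy}
Fix $d\ge1$ and $K'\in[1,K]$. Let $g\colon\RR^n\to(\RR^n)^{\otimes d}$ satisfy $\|g\|_\nu\le1$ and $\|\nabla g\|_\nu\le1$, and put
\[
\theta=\frac1d\sum_{i=1}^d\langle g,\Psi^{(i)}g\rangle_\nu,\qquad\theta'=\langle\nabla g,\Psi^{(d+1)}\nabla g\rangle_\nu .
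\]
Then
\[
\theta\le\frac1{\sqrt{\alpha K'}}+2\sqrt{\theta'\Bigl(\theta+\frac{2K'}{\alpha^3d}\Bigr)}+o(1).
\]
\end{proposition}

\begin{proof}
By density we may take $g$ smooth and compactly supported. Inside expectations, $g$ means $g(Y)$. Let $T'=K'/s$, $w_t=1-t/T'$ and $\overline M=\frac1{T'}\int_0^{T'}M_t\,dt$. Since $\overline M=\id+\int_0^{T'}w_t\,dM_t$, Lemma~\ref{lemM} gives
\[
\id=\overline M^*+\sum_l\int_0^{T'}w_tM_t^*\tilde S_{l,t}\,dW_t^l+O(1/s).
\]
Put $Z=\Sigma^{-1/2}(X-a_T)$. By \eqref{girsanov} and \eqref{R}, we have $dW_t=d\overline W_t+(\Lambda_tZ+\xi_t)\,dt$, where
\[
\Lambda_t=\hat A_t^{-1/2}R_t^{-1}R_T\Sigma^{1/2},\qquad
\xi_t=\hat A_t^{-1/2}R_t^{-1}\int_t^TR_rA_r\hat A_r^{-1/2}\,d\overline W_r .
\]
Therefore
\begin{equation}\label{identity}
\id=\overline M^*+\sum_mZ_m\eta_m+N,\qquad\eta_m=\sum_l\int_0^{T'}w_t(\Lambda_t)_{lm}M_t^*\tilde S_{l,t}\,dt ,
\end{equation}
where $N$ collects the terms in $d\overline W_t$ and $\xi_t\,dt$ and the $O(1/s)$. We insert \eqref{identity} in the $i$-th factor of the second $g$ in
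\[
s\theta=\frac1d\sum_i\EE\langle\Sigma^{(i)}g,g\rangle ,
\]
and estimate the three contributions.

\emph{The term $N$.} We work in the filtration $\FF_t\vee\sigma(X,\Gamma)$, in which $g$ is known at time $0$. Since $A_r\hat A_r^{-1}A_r\le A_r=O(s)$ and $T=O(1/s)$, the conditional expectation of $\xi_t\otimes\xi_t$ at time $t$ is $O(1)$. Also $\sum_l|(M_t^*\tilde S_{l,t})^{(i)}g|^2\le2|g|^2/\alpha$. So the part of $N^{(i)}g$ involving $\xi_t$ has $L^2$ norm $O(1/s)$. By It\^o's isometry, the part involving $d\overline W_t$ has $L^2$ norm $O(s^{-1/2})$. Hence $N$ contributes $O(\sqrt s)$.

\emph{The term $\overline M^*$.} By convexity $\overline M^*\overline M\le B_T/T'$, so $\|\overline M\Sigma\|_{op}^2\le\|\Sigma\|_{op}/T'$. This term contributes at most $s/\sqrt{\alpha K'}$.

\emph{The main term.} It equals $\EE\sum_mZ_m\langle g,\Xi_mg\rangle$, where $\Xi_m=\frac1d\sum_i(\Sigma\eta_m)^{(i)}$ is $\FF_T$-measurable. Given $\FF_T$ and $\Gamma$, the vector $Z$ is centered and $\id$-log-concave, and $Y=a_T+\Sigma^{1/2}Z+\sigma\Gamma$. By Lemma~\ref{stein} and Cauchy--Schwarz, the main term is at most
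\begin{equation}\label{mainterm}
\sqrt{s\theta'}\,\Bigl(\EE\sum_m|(\Xi_m+\Xi_m^*)g|^2\Bigr)^{1/2}.
\end{equation}
The map $v\mapsto(\Lambda_tv)_{t\le T}$ from $\RR^n$ to $L^2([0,T];\RR^n)$ has norm at most $1+O(1/s)$. Indeed, without the factor $R_t^{-1}R_T$ it is a contraction by the definition of $\Sigma$, and \eqref{bounds} controls the difference. Writing $G_t=M_t\Sigma$, we obtain
\[
\sum_m|\Xi_mg|^2\le(1+o(1))\int_0^{T'}\sum_l\Bigl|\frac1d\sum_i(G_t^*\tilde S_{l,t})^{(i)}g\Bigr|^2dt .
\]
Expand the square. By the first bound in \eqref{S}, each diagonal term, summed over $l$, is at most $2\|G_t\|_{op}^2|g|^2\le2s^2|g|^2/\alpha^3$. Operators on different factors commute, so for $i\ne j$ the second bound in \eqref{S} gives
\[
\sum_l\bigl\langle(G^*\tilde S_l)^{(i)}g,(G^*\tilde S_l)^{(j)}g\bigr\rangle
=\Bigl\langle G^{(j)}g,\sum_l\tilde S_l^{(i)}\tilde S_l^{(j)}G^{(i)}g\Bigr\rangle
\le|G^{(i)}g|\,|G^{(j)}g| .
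\]
Since $\int_0^{T'}G_t^*G_t\,dt\le\Sigma B_T\Sigma=\Sigma$, it follows that
\[
\EE\sum_m|\Xi_mg|^2\le(1+o(1))\,s\Bigl(\theta+\frac{2K'}{\alpha^3d}\Bigr).
\]
The same computation with $\tilde S_lG$ in place of $G^*\tilde S_l$ gives the same bound for $\Xi_m^*$. Substitute both in \eqref{mainterm}, add the three contributions and divide by $s$.
\end{proof}

\subsection{The Langevin semigroup}

Let $\LL=-\Delta+\langle\nabla V,\nabla\rangle$, a non-negative self-adjoint operator on $L^2(\nu)$. We denote its spectral projections by $E_I$, $I\subset[0,\infty)$, and put $P_u=e^{-u\LL}$. Operators on scalar functions act coordinatewise on Hilbert space valued functions, with the same norm. Let $Y_u^y$ be the solution of
\[
dY_u=-\nabla V(Y_u)\,du+\sqrt2\,dW'_u,\qquad Y_0=y,
\]
where $W'$ is a new Brownian motion, and let $J_u(y)$ be the Jacobian matrix of $y\mapsto Y_u^y$.

The conditional law of $X$ given $Y=y$ is $\sigma^{-2}$-log-concave. We have $\nabla^2V(y)=\sigma^{-2}\id-\sigma^{-4}\cov(X\mid Y=y)$, and $-\sigma^6\nabla^3V(y)$ is the centered third moment tensor of this conditional law. By Lemma~\ref{third},
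\begin{equation}\label{V}
0\le\nabla^2V\le\sigma^{-2},\qquad\|\nabla^3V(v,\cdot,\cdot)\|_{HS}\le\sqrt8\,\sigma^{-3}|v| .
\end{equation}
In particular $\|J_u\|_{op}\le1$. We use the following standard facts; see~\cite{BGL} for background. The operator $\LL_1=\LL+\nabla^2V$ on vector fields is self-adjoint, and
\begin{equation}\label{inter}
\nabla P_uf=e^{-u\LL_1}\nabla f,\qquad e^{-u\LL_1}v(y)=\EE\,J_u(y)^*v(Y_u^y),\qquad\|\nabla^2f\|_\nu\le\|\LL f\|_\nu .
\end{equation}
The Gaussian noise was added to $X$ for the sake of the next lemma.

\begin{lemma}\label{commute}
Fix a continuous function $h$ on $[0,\infty)$ with a finite limit at infinity.
\begin{itemize}
\item[(i)] $\|\nabla h(\LL)f-h(\LL)\nabla f\|_\nu\le o(1)\|\nabla f\|_\nu$ for all $f\in H^1(\nu)$.
\item[(ii)] Let $U=\Psi$, or $U=J_u^*$ with $u\le2s$. The commutator of $h(\LL)$ with multiplication by $U$ has norm $o(1)$, uniformly in $u$ and in the path $W'$.
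\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{inter}, $\nabla h(\LL)=h(\LL_1)\nabla$. By \eqref{V}, the resolvents $(1+\LL)^{-1}$ and $(1+\LL_1)^{-1}$ differ by at most $\sigma^{-2}$ in norm. Since $h$ is a uniform limit of polynomials in $(1+x)^{-1}$, this proves (i).

For (ii) we first check that, at every point and for every $v\in\RR^n$,
\begin{equation}\label{slow}
\sum_l|(\partial_lU)v|^2+\sum_l|(\partial_lU)^*v|^2\le o(1)|v|^2 .
\end{equation}
We have $\partial_l\Psi(y)=\sigma^{-2}\cov(X_l,\Sigma/s\mid Y=y)$, so $\sum_l|(\partial_l\Psi)v|^2\le|v|^2/(\alpha\sigma)^2$. Next, let $J_{r,u}=J_uJ_r^{-1}$, which is a contraction for $r\le u$. Differentiating the equation $\dot J_u=-\nabla^2V(Y_u^y)J_u$ in $y$ gives
\[
\partial_lJ_u=-\int_0^uJ_{r,u}\,\nabla^3V(Y_r^y)(J_re_l,\cdot,\cdot)\,J_r\,dr .
\]
The integrand is the symmetric tensor $\nabla^3V$ with a contraction applied to each of its three factors. By \eqref{V}, both sums in \eqref{slow} are at most $8u^2\sigma^{-6}|v|^2=O(s^{-2/5})|v|^2$.

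It is enough to prove (ii) for $h(x)=(1+x)^{-1}$. With $\tilde f=h(\LL)f$ and $\tilde g=h(\LL)g$,
\[
\bigl\langle g,(Uh(\LL)-h(\LL)U)f\bigr\rangle_\nu
=\sum_l\langle\partial_l\tilde g,(\partial_lU)\tilde f\rangle_\nu-\sum_l\langle(\partial_lU)^*\tilde g,\partial_l\tilde f\rangle_\nu .
\]
By \eqref{slow} this is $o(1)\|f\|_\nu\|g\|_\nu$.
\end{proof}

\begin{proposition}\label{low}
Fix $0<\lambda<1/4$ and $\delta>0$. There is $K=K(\alpha,\lambda,\delta)$ such that, for large $s$, every vector field $f=E_{[0,\lambda]}f$ satisfies $\langle f,\Psi f\rangle_\nu\le\delta\|f\|_\nu^2$.
\end{proposition}

\begin{proof}
Fix $K>\lambda^{-2}$ for the moment. Let $D=\nabla\LL^{-1/2}$, extended by $0$ on constants; it has norm at most $1$. Let $\mathcal B$ be the unit ball of the range of $E_{[K^{-1/2},\lambda]}$ in the space of scalar functions, and put
\[
\theta_*=\sup_{f\in\mathcal B}\langle Df,\Psi Df\rangle_\nu\le1/\alpha .
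\]
Fix a continuous function $h$ with values in $[0,1]$, compactly supported in $(0,1)$ and equal to $1$ on $[K^{-1/2},\lambda]$. Set $h_\pm(x)=x^{\pm1/2}h(x)$. By Lemma~\ref{commute}(i), $D$ commutes with $h(\LL)$ and $h_\pm(\LL)$ up to $o(1)$ in operator norm. In particular $h(\LL)D^jf=D^jf+o(1)$ in $L^2(\nu)$, for $f\in\mathcal B$ and fixed $j$.

\emph{Step 1: for $f\in\mathcal B$ and fixed $j$, the tensor $D^jf$ is symmetric up to $o(1)$.} Let $i\ge0$ and $v=h_-(\LL)^2D^if$. Then $\|\nabla^2v\|_\nu\le1$ by \eqref{inter}, so Lemma~\ref{commute}(i) gives
\[
h(\LL)\nabla^2v=\nabla h(\LL)\nabla v+o(1)=Dh_+(\LL)\,D(hh_-)(\LL)\,D^if+o(1)=D^{i+2}f+o(1).
\]
The left side is symmetric in its last two factors. Further applications of $D$ preserve this approximate symmetry. The claim follows, since adjacent transpositions generate all permutations.

\emph{Step 2: for $f\in\mathcal B$ and fixed $1\le i\le j$,}
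\begin{equation}\label{level}
\langle D^jf,\Psi^{(i)}D^jf\rangle_\nu=\langle Df,\Psi Df\rangle_\nu+o(1).
\end{equation}
By Step 1 we may take $i=1$, and we argue by induction on $j$. Let $v=h_-(\LL)D^jf$. Then $\nabla v=D^{j+1}f+o(1)$ and $\LL v=h_+(\LL)D^jf$. Integrating by parts, and using first \eqref{slow} and then Lemma~\ref{commute}(ii), we get
\[
\langle\nabla v,\Psi^{(1)}\nabla v\rangle_\nu=\langle\LL v,\Psi^{(1)}v\rangle_\nu+o(1)=\langle D^jf,\Psi^{(1)}h(\LL)^2D^jf\rangle_\nu+o(1).
\]
This is the induction step.

\emph{Step 3: a bound for $\theta_*$.} For $f\in\mathcal B$, apply Proposition~\ref{hardy} with $K'=K$ to $g=h(\LL)D^df$. We have $g=D^df+o(1)$ and $\nabla g=D^{d+1}\LL^{1/2}f+o(1)$, and $\LL^{1/2}f\in\sqrt\lambda\,\mathcal B$. By \eqref{level}, $\theta=\langle Df,\Psi Df\rangle_\nu+o(1)$ and $\theta'\le\lambda\theta_*+o(1)$. Taking the supremum over $f$ and using the arithmetic-geometric mean inequality,
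\[
\theta_*\le\frac1{\sqrt{\alpha K}}+2\sqrt\lambda\Bigl(\theta_*+\frac K{\alpha^3d}\Bigr)+o(1).
\]
Choose $d\ge K^2$. Since $2\sqrt\lambda<1$, we get $\theta_*\le C_1K^{-1/2}$ for large $s$. Here and below, $C_1,C_2,C_3$ depend only on $\alpha$ and $\lambda$.

\emph{Step 4: conclusion.} Let $f=E_{[0,\lambda]}f$ be a scalar function. Splitting its spectrum at $K^{-1/2}$ gives
\[
\langle\nabla f,\Psi\nabla f\rangle_\nu\le2\bigl(\theta_*+K^{-1/2}/\alpha\bigr)\|f\|_\nu^2\le C_2K^{-1/2}\|f\|_\nu^2 .
\]
Now let $f=E_{[0,\lambda]}f$ be a vector field of norm $1$, and apply Proposition~\ref{hardy} to it with $d=1$ and $K'=K^{1/4}$. Summing the last inequality over the coordinates gives $\theta'\le C_2K^{-1/2}$. As $\theta\le1/\alpha$, we obtain $\langle f,\Psi f\rangle_\nu\le C_3K^{-1/8}+o(1)$. It remains to take $K$ large.
\end{proof}

Next we show that this estimate survives the action of the semigroup. Put $\Psi_u=P_u\Psi$.

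\begin{lemma}\label{lowu}
Proposition~\ref{low} holds with $\Psi_u$ in place of $\Psi$, uniformly in $u\le2s$.
\end{lemma}

\begin{proof}
Define $\mathcal I_uf(y)=f(Y_u^y)$. This is an isometry from $L^2(\nu)$ into $L^2(\nu;L^2(\Omega'))$, where $\Omega'$ carries $W'$, and $\nabla\mathcal I_uf=J_u^*\,\mathcal I_u\nabla f$. For $0<\lambda<\lambda'$ let
\[
e(\lambda,\lambda')=\limsup_{s\to\infty}\ \sup_{n,\,\mu,\,u\le2s}\bigl\|E_{[\lambda',\infty)}\,\mathcal I_u\,E_{[0,\lambda]}\bigr\|\le1 .
\]
We claim that $e(\lambda,\lambda')=0$. Let $0<\eta<(\lambda'-\lambda)/2$, and let $h$ be continuous and non-decreasing, equal to $0$ on $[0,\lambda'-\eta]$ and to $1$ on $[\lambda',\infty)$. If $f=E_{[0,\lambda]}f$ has norm $1$, the two parts of Lemma~\ref{commute} give
\[
\sqrt{\lambda'}\,\|E_{[\lambda',\infty)}\mathcal I_uf\|_\nu\le\|\nabla h(\LL)\mathcal I_uf\|_\nu\le\|h(\LL)\mathcal I_u\nabla f\|_\nu+o(1).
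\]
Moreover $\|\nabla f\|_\nu\le\sqrt\lambda$, and $\nabla f=E_{[0,\lambda+\eta]}\nabla f+o(1)$ by Lemma~\ref{commute}(i). Hence
\[
e(\lambda,\lambda')\le\sqrt{\lambda/\lambda'}\;e(\lambda+\eta,\lambda'-\eta).
\]
Iterating $j$ times with $\eta=(\lambda'-\lambda)/(3j)$ gives $e(\lambda,\lambda')\le\bigl(\frac{2\lambda+\lambda'}{\lambda+2\lambda'}\bigr)^{j/2}$. Letting $j\to\infty$ proves the claim.

By reversibility, $\langle f,\Psi_uf\rangle_\nu=\EE\langle\mathcal I_uf,\Psi\,\mathcal I_uf\rangle_\nu$ for every vector field $f$. If $f=E_{[0,\lambda]}f$ has norm $1$ and $\lambda<\lambda'<1/4$, the claim allows us to replace $\mathcal I_uf$ by $E_{[0,\lambda']}\mathcal I_uf$ at a cost $o(1)$. We conclude by Proposition~\ref{low}, applied with $\lambda'$ and $\delta/2$.
\end{proof}

The next section uses only the following consequence.

\begin{proposition}\label{count}
Fix $\delta\in(0,1/4)$, and let $\Pi_u(y)$ be the spectral projection of the matrix $\Psi_u(y)$ on $[2\delta,\infty)$. For a suitable $K=K(\alpha,\delta)$ and for large $s$,
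\[
\int\tr\Pi_u\,d\nu\le C(\alpha,\delta)\,n\,e^{-(1-3\delta)u},\qquad\forall u\le2s .
\]
\end{proposition}

\begin{proof}
Let $\lambda=(1-\delta)/4$, and apply Lemma~\ref{lowu} with $\delta^2$ in place of $\delta$. Let $\Pi'$ be the operator of multiplication by the spectral projection of $\Psi_u(y)$ on $[\delta,\infty)$. Then $\delta\Pi'\le\Psi_u$, so
\[
\|E_{[0,\lambda]}\Pi'\|^2=\|\Pi'E_{[0,\lambda]}\|^2\le\delta .
\]
Put $\phi(x)=(x-\delta)_+^{1/\delta}$. Every column $f$ of $\phi(\Psi_u)$ satisfies $\Pi'f=f$, and therefore
\begin{equation}\label{gap}
\|\nabla\phi(\Psi_u)\|_\nu^2\ge\lambda(1-\delta)\|\phi(\Psi_u)\|_\nu^2 .
\end{equation}
We now use the matrix form of the Stroock--Varopoulos argument. The function $\chi=(\phi^2)'$ satisfies $\chi'=(4-2\delta)(\phi')^2$. By Cauchy--Schwarz,
\[
\frac{\chi(x)-\chi(x')}{x-x'}\ge(4-2\delta)\Bigl(\frac{\phi(x)-\phi(x')}{x-x'}\Bigr)^2 .
\]
In an eigenbasis of $\Psi_u(y)$, the entries of $\partial_l\chi(\Psi_u)$ and $\partial_l\phi(\Psi_u)$ are those of $\partial_l\Psi_u$ multiplied by the corresponding divided differences. Hence, by \eqref{gap},
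\[
-\frac d{du}\|\phi(\Psi_u)\|_\nu^2=\langle\nabla\Psi_u,\nabla\chi(\Psi_u)\rangle_\nu
\ge(4-2\delta)\|\nabla\phi(\Psi_u)\|_\nu^2\ge(1-3\delta)\|\phi(\Psi_u)\|_\nu^2 .
\]
Finally $\|\phi(\Psi)\|_\nu^2\le n\,\phi(1/\alpha)^2$ and $\phi(2\delta)^2\tr\Pi_u\le\tr\phi(\Psi_u)^2$.
\end{proof}

\section{Proof of the main inequality}

We begin with the measures of the previous section.

\begin{proposition}\label{uniform}
Fix $\alpha,\gamma\in(0,1)$. If $s\ge s_0(\alpha,\gamma)$ and $X$ is a centered, compactly supported vector whose law satisfies \eqref{hyp}, then for every convex $1$-Lipschitz $\varphi$
\[
\EE\varphi(X)\le\EE\varphi(\sqrt s\,\Gamma)+\sqrt n\,e^{-(1-\gamma)s}.
\]
\end{proposition}

\begin{proof}
Let $\delta=\alpha\gamma^4/2000$, take $K$ from Proposition~\ref{count}, and keep the notation of Section~3. Put
\[
b=\gamma\sqrt s/4,\qquad u=2(\sqrt s-b)^2\in[(2-\gamma)s,2s],\qquad\Phi(y)=\EE\,Y_u^y .
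\]
The map $\Phi$ is $1$-Lipschitz. By Jensen's inequality $\EE\varphi(X)\le\EE\varphi(Y)$. We compare $Y-\Phi(Y)$ and $\Phi(Y)$ separately with Gaussian vectors. Below, $\psi$ is any convex $1$-Lipschitz function.

\emph{The vector $Y-\Phi(Y)$.} Start the Langevin diffusion from $\nu$, so that it is reversible. We have $\sqrt2\,W'_u=Y_u-Y_0+\int_0^u\nabla V(Y_r)\,dr$ and $\int_0^uP_r\nabla V(y)\,dr=y-\Phi(y)$. Reversing time,
\[
\EE\bigl(\sqrt2\,W'_u\mid Y_u\bigr)=2\bigl(Y_u-\Phi(Y_u)\bigr).
\]
By Jensen's inequality,
\begin{equation}\label{part1}
\EE\psi(Y-\Phi(Y))\le\EE\psi\bigl(\sqrt{u/2}\,\Gamma\bigr)=\EE\psi\bigl((\sqrt s-b)\Gamma\bigr).
\end{equation}

\emph{The vector $\Phi(Y)$.} Let $\Theta$ be the kernel given by Lemma~\ref{stein} for $\Sigma^{-1/2}(X-a_T)$, conditionally on $\FF_T$. By \eqref{condX} and Gaussian integration by parts,
\[
H(y)=\sigma^2\id+\EE\bigl(R_T\Sigma^{1/2}\Theta\Sigma^{1/2}\mid Y=y\bigr)
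\]
is a Stein kernel of $Y$. By \eqref{bounds}, it differs from $\EE(\Sigma^{1/2}\Theta\Sigma^{1/2}\mid Y=y)$ by $o(s)$, so that
\[
HH^*\le\frac{2s^2}\alpha\Psi+o(s^2).
\]
Let $H_u(y)=\EE\,H(Y_u^y)J_u(y)$; this is $e^{-u\LL_1}$ applied to each row of $H$. Since $J_u$ is a contraction,
\begin{equation}\label{Hu}
H_uH_u^*\le P_u(HH^*)\le\frac{2s^2}\alpha\Psi_u+o(s^2).
\end{equation}
By \eqref{inter} and the symmetry of both semigroups, for Lipschitz $\phi$,
\begin{equation}\label{steinu}
\int\phi\,\Phi\,d\nu=\int y\,P_u\phi(y)\,d\nu=\int H\,\nabla P_u\phi\,d\nu=\int H_u\nabla\phi\,d\nu .
\end{equation}
By \eqref{Hu} and the choice of $\delta$, for large $s$,
\begin{equation}\label{split}
\|(\id-\Pi_u)H_u\|_{op}\le b^2,\qquad\|\Pi_uH_u\|_{HS}\le O(s)\sqrt{\tr\Pi_u}.
\end{equation}
We finish with the usual interpolation of Stein's method. The functions $\psi_r(x)=\EE\psi(e^{-r}x+\sqrt{1-e^{-2r}}\,b\Gamma)$ are convex and satisfy $\partial_r\psi_r=b^2\Delta\psi_r-\langle x,\nabla\psi_r\rangle$. Gaussian integration by parts and Bessel's inequality give
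\[
\|\nabla^2\psi_r\|_{HS}\le\frac{e^{-2r}}{b\sqrt{1-e^{-2r}}},
\]
and the right side has integral $1/b$ over $(0,\infty)$. Applying \eqref{steinu} to the functions $\partial_i\psi_r\circ\Phi$, we get
\[
\EE\psi(\Phi(Y))-\EE\psi(b\Gamma)=\int_0^\infty\!\!\int\tr\Bigl[\bigl(H_u(\Phi')^*-b^2\id\bigr)\nabla^2\psi_r(\Phi)\Bigr]d\nu\,dr ,
\]
where $\Phi'$ is the Jacobian matrix. Since $\nabla^2\psi_r\ge0$ and $\|\Phi'\|_{op}\le1$, the first bound in \eqref{split} shows that the term $-b^2\id$ absorbs the contribution of $(\id-\Pi_u)H_u$. By the second bound and Proposition~\ref{count}, for large $s$,
\begin{equation}\label{part2}
\EE\psi(\Phi(Y))-\EE\psi(b\Gamma)\le O(\sqrt s)\sqrt n\,e^{-(1-3\delta)u/2}\le\sqrt n\,e^{-(1-\gamma)s}.
\end{equation}

To combine the two estimates, let $\rho=b/\sqrt s$ and write
\[
\varphi(Y)\le(1-\rho)\,\varphi\Bigl(\frac{Y-\Phi(Y)}{1-\rho}\Bigr)+\rho\,\varphi\Bigl(\frac{\Phi(Y)}\rho\Bigr).
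\]
The two terms are convex $1$-Lipschitz functions of $Y-\Phi(Y)$ and of $\Phi(Y)$. Applying \eqref{part1} and \eqref{part2} to them gives the result.
\end{proof}

To reach \eqref{hyp} from an arbitrary isotropic measure, we localize for a short time and discard the few directions in which the covariance has grown. Passing to such a marginal is a device also used in~\cite{KL}, and controlling the covariance through traces of its powers goes back to~\cite{E}.

\begin{proof}[Proof of \eqref{main}]
By conditioning on a large ball and renormalizing, we may assume that $X$ is compactly supported. Let $\gamma\in(0,1)$, $\alpha=\gamma^2/50$ and $s\ge\max(1,s_0(\alpha,\gamma))$. Run the process of Section~2 from the law of $X$, with $B_0=0$, up to time $T=\alpha/s$. Now $\hat A_t=A_t$ and $R_t=e^t\id$, so \eqref{condX} gives
\begin{equation}\label{red}
\EE\varphi(X)\le\EE\varphi\bigl(e^T(X-a_T)\bigr).
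\end{equation}
Let $p=\lceil4s/\gamma\rceil\le5s/\gamma$. By \eqref{dA} and \eqref{S}, the drift of $\tr A_t^p$ is at most
\[
2p\sum_{j=1}^{p-1}\sum_l\tr\bigl(A_t^jS_{l,t}A_t^{p-j}S_{l,t}\bigr)\le2p^2\sum_l\tr\bigl(A_t^pS_{l,t}^2\bigr)\le4p^2\tr A_t^p .
\]
Hence $\EE\tr A_t^p\le ne^{4p^2T}\le ne^{2s}$ for $t\le T$. By convexity the same bound holds for $\overline A=\frac1T\int_0^TA_t\,dt$.

Let $F$ be the intersection of the spectral subspaces of $A_T$ and of $\overline A$ corresponding to $[0,e^\gamma]$, and let $\pi$ be the orthogonal projection on $F$. Then
\[
\tr\bigl((\id-\pi)A_T\bigr)\le e^\gamma\dim F^\perp+\tr(A_T-e^\gamma)_+\le e^{\gamma-\gamma p}\bigl(2\tr A_T^p+\tr\overline A^{\,p}\bigr).
\]
Since $\gamma p\ge4s$, it follows that
\begin{equation}\label{discard}
\EE|(\id-\pi)(X-a_T)|^2\le9ne^{-2s}.
\end{equation}
By operator convexity of the inverse, $B_T^{-1}\le\overline A/T$. So, given $\FF_T$, the vector $X'=e^{-\gamma}\pi(X-a_T)$ is centered, compactly supported and $T$-log-concave in $F$. Its covariance is at most $e^{-\gamma}\le1-\alpha$. Thus Proposition~\ref{uniform} applies to $X'$, conditionally on $\FF_T$. Together with \eqref{red} and \eqref{discard}, it gives
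\[
\EE\varphi(X)\le\EE\varphi\bigl(e^{T+\gamma}\sqrt s\,\pi\Gamma\bigr)+20\sqrt n\,e^{-(1-\gamma)s}
\le\EE\varphi\bigl(e^{2\gamma}\sqrt s\,\Gamma\bigr)+20\sqrt n\,e^{-(1-\gamma)s}.
\]
Choose $\gamma$ with $(1-\gamma)e^{-4\gamma}\ge1-\eps$ and replace $s$ by $e^{-4\gamma}s$. This proves \eqref{main} for $s$ larger than a constant depending on $\eps$. For the remaining $s$ it is enough to enlarge $C_\eps$, since $\EE\varphi(X)\le\varphi(0)+\sqrt n\le\EE\varphi(\sqrt s\,\Gamma)+\sqrt n$.
\end{proof}

\section{Application to norms and to maxima}

We first prove the upper bounds in Corollary~\ref{cor} and Theorem~\ref{thm-norm}. A gauge is convex and $b$-Lipschitz with $b=\max_{|x|=1}\|x\|$. It also dominates $b\langle x,\theta\rangle_+$ for some unit vector $\theta$, so that $1/(2\pi)\le k\le n$. Apply \eqref{main} with
\[
s=\frac{\log(n/k)}{2(1-\eps)} .
\]
The error term is $C_\eps b\sqrt k=C_\eps\EE\|\Gamma\|$, which gives (i) after renaming $\eps$. As $k\ge1/(2\pi)$, the upper bound in Theorem~\ref{thm-norm} follows. For (ii), take $\varphi=\max_j\langle\cdot,\theta_j\rangle$, replace $k$ by $\log N$ in the choice of $s$, and use $\EE\varphi(\Gamma)\le\sqrt{2\log N}$.

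We turn to optimality. From now on $X_1+1,\dots,X_n+1$ are independent standard exponential variables, so that $X$ is isotropic and log-concave. Since $\EE\max_i(X_i+1)=1+\frac12+\dots+\frac1n$,
\[
\EE\|X\|_\infty\ge\log n-1,\qquad\text{while}\qquad\EE\|\Gamma\|_\infty\le\sqrt{2\log(2n)} .
\]
This completes the proof of Theorem~\ref{thm-norm}.

For the corollary, let $n=pm$ and split the coordinates into $p$ blocks of size $m$, with $m\to\infty$ and $p$ arbitrary. For the sum of the $\ell_\infty$ norms of the blocks,
\[
\EE\|X\|\ge p(\log m-1),\qquad\EE\|\Gamma\|\sim p\sqrt{2\log m},\qquad\frac nk\sim\frac m{2\log m}.
\]
So the leading constant in (i) is optimal. For (ii), take the $N=m^p$ unit vectors having exactly one non-zero coordinate, equal to $p^{-1/2}$, in each block. The expected maximum is at least $\sqrt p\,(\log m-1)$, and $\sqrt{\log N\log(n/\log N)}\le\sqrt p\,\log m$.

It remains to prove the second assertion of Theorem~\ref{thm-convex}. Fix $s\ge1$ and consider the convex $1$-Lipschitz function
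\[
\varphi(x)=\Bigl(\sum_{i=1}^n(x_i-2s)_+^2\Bigr)^{1/2}.
\]
We have $\EE(X_1-2s)_+^2=2e^{-2s-1}$, while
\[
\EE(\sqrt s\,\Gamma_1-2s)_+^2\le\frac{e^{-2s}}{\sqrt{2\pi s}}\int_0^\infty y^2e^{-2y}\,dy=\frac{e^{-2s}}{4\sqrt{2\pi s}} .
\]
By the law of large numbers,
\[
\lim_{n\to\infty}\frac{\EE\varphi(X)-\EE\varphi(\sqrt s\,\Gamma)}{\sqrt n}\ge\Bigl(\sqrt{2/e}-\tfrac12(2\pi)^{-1/4}\Bigr)e^{-s}>\tfrac12e^{-s}.
\]

\end{document}
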